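\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbf X}
\newcommand{\T}{\mathbf T}
\newcommand{\RR}{\mathbf R}
\newcommand{\PP}{\mathcal P}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\ps}{\pi^{\bf s}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Morin singularities and complex conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and motivation}

Sz\H ucs and Terpai \cite{II} identified the cobordism group of prim $\Sigma^{1_r}$-maps of oriented $n$-manifolds into $\R^{n+1}$ with $\ps_{n+2}(\C P^{r+1})$. The attaching maps of the cells of $\C P^\infty$, studied by Mosher \cite{Mosher}, then tell how the singular strata are joined to each other. The theorem has two restrictions:
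\begin{enumerate}[a)]
\item the maps are cooriented and have codimension $1$;
\item the maps are prim, that is, the kernel line bundle of the differential is trivialized.
\end{enumerate}
The same authors later extended it to prim maps of higher codimension \cite{ST} (see also Cs\'epai \cite{Csepai}). For general Morin maps one has the Pontryagin--Thom constructions of Sz\H ucs \cite{GT}, Ando \cite{Ando} and Sadykov \cite{Sadykov}, which express the classifying space through a limit of jet spaces. In cooriented codimension $1$, Sz\H ucs \cite{Codim1} determined the groups of fold maps, and those of $\Sigma^{1_{2m}}$- and $\Sigma^{1_{2m+1}}$-maps at the primes greater than $2m+1$.

Here we remove both restrictions. Theorem \ref{thm:main} gives an explicit classifying space for Morin maps of any codimension, positive, zero or negative, without inverting any prime. In the setting of \cite{II} the answer is again built from $\C P^{r+1}$, now together with complex conjugation (Theorem \ref{thm:codim1}).

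This model is precise enough to answer the following two questions for every $r$. They concern the link of an isolated $\Sigma^{1_r}$-point in cooriented codimension $1$.

\emph{How many strata of the link can be removed by a cobordism?} Exactly as many as by a prim cobordism (Theorem \ref{thm:first}).

\emph{What is the order of the link in the cobordism group of $\Sigma^{1_{r-1}}$-maps?} For prim maps it is $(r+1)!$ by \cite{II} and \cite{Mosher}. For general Morin maps it is $2$, $(r+1)!/2$ or $(r+1)!/4$, according as $r$ is odd, $r\equiv2$ or $r\equiv0$ modulo $4$ (Theorem \ref{thm:order}). This determines all possible algebraic numbers of $\Sigma^{1_r}$-points of Morin maps $M^{2r}\to\R^{2r+1}$.

The lower bounds come from Atiyah's Real $K$-theory. To attain them we use the Kahn--Priddy theorem, an intersection of two quadrics without real points, and Adams periodicity. The use of $K$-theory and periodicity for such problems follows the work of Crabb and Knapp on stunted projective spaces \cite{CK1}, \cite{CK2}.

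\section{Morin maps and the Kazarian space}\label{section:kaz}

We write $Z_{hG}=EG\times_G Z$ for the Borel construction and $B^\xi$ for the Thom spectrum of a virtual bundle $\xi$ over $B$. A representation and its associated bundle are denoted by the same letter.

Fix the codimension $k\in\Z$. Put $(a,b)=(1,k+1)$ if $k\ge0$, and $(a,b)=(1-k,1)$ if $k\le0$.

{\bf Definition:} A germ of codimension $k$ has \emph{type $A_0$} if it has maximal rank. It has \emph{type $A_i$}, $i\geq1$, if it is contact equivalent to the product of an identity map with the germ $(\R^a,0)\to(\R^b,0)$ given by
$$
(y^{i+1},0,\dots,0)\quad(k\ge0),\qquad \pm y_1^{i+1}\pm y_2^2\pm\dots\pm y_a^2\quad(k\le0).
$$
An \emph{$A_r$-map} is a smooth map all of whose germs have type $A_i$ with $i\le r$. The cobordism group of $A_r$-maps of closed manifolds into $N$ is denoted by $\Mor_r(N)$.

Generic $A_r$-maps have Morin's normal forms, and for $k\ge 0$ they are the $\Sigma^{1_r}$-maps. Maps and cobordisms can always be taken generic. We consider two cases:
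\begin{itemize}
\item the \emph{unoriented case}, where $k$ is arbitrary, and $r\ge1$, $\dim N\ge2$ if $k\le0$;
\item the \emph{oriented case}, where $k>0$ and all manifolds are oriented.
\end{itemize}

For Euclidean spaces $E$, $F$ with $\dim F-\dim E=k$, let $J_r(E,F)$ be the space of jets $(E,0)\to(F,0)$ of types $A_0,\dots,A_r$. The jets have a fixed order greater than $r$, whose choice does not affect the equivariant homotopy type. The \emph{Kazarian space} is
$$
K_r=\lim_{q\to\infty}J_r(\R^q,\R^{q+k})_{hO(q+k)},
$$
where the limit is taken along $f\mapsto f\times id_\R$. It carries the virtual bundle $\nu=\gamma_{q+k}-\varepsilon^q$. In the oriented case $K_r$ is replaced by the double cover that orients $\nu$. The jets of an $A_r$-map $f:M\to N$ define a map $M\to K_r$ that pulls $\nu$ back to $f^*TN-TM$.

\begin{prop}[\cite{GT} in the oriented case, \cite{Sadykov} in the unoriented one]\label{prop:PT}
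The Pontryagin--Thom construction gives isomorphisms $\Mor_r(N)\cong[N,\Omega^\infty K_r^\nu]$ for closed $N$, and $\Mor_r(\R^{n+k})\cong\pi_{n+k}(K_r^\nu)$.
\end{prop}

\section{The classifying space in arbitrary codimension}

Let $G=O(a)\times O(b)$, and let $L=\R^a$ and $V=\R^b$ be its standard representations. In the oriented case let $G$ be the subgroup on which the two determinants agree. Put
$$
\tilde K_r=J_r(L,V)_{hG},\qquad \T_r=\tilde K_r^{\,V-L}.
$$
If $k\ge0$, then $J_r(L,V)$ consists of the curves in $V$ whose first $r+1$ derivatives do not all vanish. So $\tilde K_r$ is a sphere bundle over $BG$:
\begin{equation}\label{eq:sphere}
\tilde K_r\simeq S\bigl(V\otimes L\ \oplus\ V\otimes L^2\ \oplus\dots\oplus\ V\otimes L^{r+1}\bigr)_{hG}.
\end{equation}
If $k<0$, then $J_r(L,V)$ is the space of jets of functions of $1-k$ variables that are regular or have a critical point of type at most $A_r$.

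For any $k$ the space $J_0(L,V)$ deforms to the unit sphere of $Hom(L,V)$, on which $G$ acts transitively. Hence $\tilde K_0\simeq B\times\R P^\infty$, where $B=BO(|k|)$, or $B=BSO(k)$ in the oriented case. Over this space $V-L$ is the pullback of $\gamma$ if $k\geq0$ and of $-\gamma$ if $k<0$, where $\gamma$ is the universal bundle over $B$. With $\X_0=B^{\pm\gamma}$ we get
$$
\T_0=\X_0\wedge\R P^\infty_+=\X_0\vee(\X_0\wedge\R P^\infty),
$$
the second summand being the fibre of the projection onto $\X_0$.

\begin{thm}\label{thm:main}
Define the spectrum $\X_r$ by the cofibration
$$
\X_0\wedge\R P^\infty\longrightarrow\T_r\longrightarrow\X_r .
$$
Then $\Omega^\infty\X_r$ is the classifying space of $A_r$-maps of codimension $k$: in both cases of Section \ref{section:kaz},
$$
\Mor_r(N)\cong[N,\Omega^\infty\X_r]\ \text{ for closed }N,\qquad \Mor_r(\R^{n+k})\cong\pi_{n+k}(\X_r).
$$
These isomorphisms are compatible with increasing $r$.
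\end{thm}

Thom spectra preserve homotopy pushouts, so the theorem follows from Proposition \ref{prop:PT} and the next lemma.

\begin{lemma}\label{lemma:main}
$K_r$ is the homotopy pushout of
$$
B\longleftarrow B\times\R P^\infty\simeq\tilde K_0\longrightarrow\tilde K_r,
$$
where the left arrow is the projection. The bundle $\nu$ is glued from $\pm\gamma$ and $V-L$, and the identification respects the singularity types.
\end{lemma}

\begin{proof}
Let $E=\R^q$, $F=\R^{q+k}$ and $l=\min(q,q+k)\ge2$. For $f\in J_r(E,F)$ let $\phi$ be its linear part, and let $s_1\le\dots\le s_l$ be the singular values of $\phi$. The corank of $\phi$ is at most $1$, so $s_2>0$. Hence $J_r(E,F)$ is the union of the invariant open sets
$$
U_0=\{s_1>0\},\qquad U_1=\{s_1<\min(s_2,1)\}.
$$
Both are preserved by $f\mapsto f\times id_\R$. Thus $K_r$ is the homotopy pushout of the limits of the Borel constructions on $U_0\leftarrow U_0\cap U_1\to U_1$. We identify these three spaces in the unoriented case. The oriented case follows by passing to double covers.

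By shrinking the nonlinear terms and using the polar decomposition, $U_0$ deforms equivariantly onto the space of partial isometries of rank $l$. In the limit this gives $B$, and $\gamma$ is the cokernel of $\phi$ (the kernel if $k<0$).

For $f\in U_1$ let $E'$ be the sum of the eigenspaces of $\phi^*\phi$ belonging to $s_2^2,\dots,s_l^2$, and let $F'=\phi(E')$. These spaces depend continuously on $f$. Their orthogonal complements $E''$ and $F''$ have dimensions $a$ and $b$, and $\phi=\phi'\oplus\phi''$ with $\|\phi''\|=s_1$. Write $\phi'=u\circ p$, where $u:E'\to F'$ is an isometry and $p$ is positive definite. Let $f'$ be the $F'$-component of $f$. The jet
$$
\Phi(x,y)=\bigl((\phi')^{-1}f'(x,y),\,y\bigr),\qquad x\in E',\ y\in E'',
$$
has the identity as its linear part, and there is a unique decomposition
$$
f\circ\Phi^{-1}(x,y)=\bigl(\phi'x,\ h(y)+g(x,y)\bigr),\qquad g(0,y)=0.
$$
Here $dh=\phi''$, and $g$ has no linear terms. The components of $g$ lie in the ideal generated by the coordinates of $x$, so $f$ is contact equivalent to $id\times h$. In particular $f$ and $h$ have the same type.

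Consider the equivariant map $f\mapsto(E',F',u,h)$, where $h$ ranges over the jets in $J_r(E'',F'')$ with $\|dh\|<1$. The remaining data are $p-\|dh\|\cdot id$, the nonlinear part of $f'$, and $g$. They determine $f$, and they range freely over the cone of positive definite operators and over two vector spaces. So our map is a fibre bundle with convex fibres. The condition $\|dh\|<1$ can be dropped, since a radial rescaling of $dh$ does not change the type of $h$.

For fixed $E'$ the pairs $(F',u)$ form the homogeneous space $O(F)/O(b)$. Therefore $(U_1)_{hO(F)}$ is equivalent to the bundle with fibre $J_r(E'',V)_{hO(b)}$ over the Grassmannian of $a$-planes $E''\subset E$. Replacing $f$ by $f\times id_\R$ does not change $E''$, $F''$ or $h$, so in the limit we obtain $\tilde K_r$. The isometry $u$ identifies $\nu=F-E$ with $F''-E''=V-L$.

Finally, $U_0\cap U_1$ is the part of this bundle where $dh\ne0$, so it gives $\tilde K_0$. Its map to $B$ classifies the cokernel (kernel) of $\phi$, which is that of $dh$. This is the projection $B\times\R P^\infty\to B$, with the stated identification of the bundles.
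\end{proof}

{\bf Remarks:}
\begin{enumerate}
\item Trivializing $L$ in \eqref{eq:sphere} turns $\T_r$ into the desuspended Thom space of $V$ over $S((r+1)V)$. This is the model of \cite{ST} for prim maps. Thus passing to all Morin maps takes two steps: we twist by the kernel line $L$, and we forget $L$ at the regular points.
\item The bundles $V\otimes L^i$ are familiar from the computation of the cohomology classes of Morin strata, due to Kazarian and to Cs\'epai, Sz\H ucs and Terpai (see \cite{CST}). The homotopy type of spaces of fold jets was studied by Ando \cite{AndoFold}.
\end{enumerate}

\section{Codimension $1$ maps and complex conjugation}

From now on $k=1$ and we are in the oriented case. We abbreviate $\Mor_r(\R^{n+1})$ to $\Mor_r(n)$.

\subsection{The classifying space}

Let $H$ be the hyperplane bundle over $\C P^r$ and let $x=c_1(H)$. Let $\PP^r=(\C P^r)_{h\Z_2}$, where $\Z_2$ acts by conjugation, so that $\PP^\infty=BO(2)$. The bundle $H$ with its conjugation descends to a real plane bundle $V$ over $\PP^r$, and $L=\det V$ is the line bundle of the double cover. Recall that $\C P^s_c=\C P^s/\C P^{c-1}$ is the Thom space of $cH$ over $\C P^{s-c}$. We define its twisted version by
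$$
\RR_c^s=(\PP^{s-c})^{cV-L}=\bigl(S^{-L}\wedge\C P^s_c\bigr)_{h\Z_2}\qquad(1\le c\le s\le\infty).
$$
The inclusion $\C P^{s-c}\subset\PP^{s-c}$ induces a stable map $t:\Sigma^{-1}\C P^s_c\to\RR^s_c$. Let $Q_{m+1}$ be the quaternionic quasi-projective space, that is, the mapping cone of the projection $\C P^{2m+1}\to\mathbb HP^m$.

\begin{thm}\label{thm:codim1}
\begin{enumerate}[a)]
\item $\Mor_r(n)\cong\pi_{n+1}(\X_r)$, where $\X_r=\RR_1^{r+1}/\Sigma\R P^\infty$. Moreover $\X_0=S^1$, and $\X_r/\X_i=\RR_{i+2}^{r+1}$ for $0\le i<r$.
\item $\Mor_r(n)\otimes\Z[\frac12]\cong\ps_{n+3}(Q_{m+1})\otimes\Z[\frac12]$, where $m=\lfloor r/2\rfloor$.
\end{enumerate}
\end{thm}

\begin{proof}
a) Here $G\cong O(2)$, $V=\C$ and $L=\det V$. Multiplication by $\sqrt{-1}$ is an isomorphism $V\otimes L\cong V$. So \eqref{eq:sphere} becomes $S(\C^{r+1})_{hO(2)}$. The subgroup $SO(2)$ acts freely on this sphere, hence $\tilde K_r\simeq\PP^r$ and $\T_r=\RR_1^{r+1}$, with the standard filtration. Now apply Theorem \ref{thm:main} and note that $\X_r/\X_i=\T_r/\T_i$.

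b) Invert $2$. Then $\X_r=\RR_1^{r+1}$, and $t$ identifies the homology of this spectrum with the part of the homology of $\Sigma^{-1}\C P^{r+1}$ on which conjugation acts by $-1$. This part is spanned by the classes $[\C P^i]$ with $i$ odd and $i\leq 2m+1$. The same classes span the kernel of $H_*(\C P^{2m+1})\to H_*(\mathbb HP^m)$, and this map is onto. So the composition $\Sigma^{-2}Q_{m+1}\to\Sigma^{-1}\C P^{2m+1}\to\X_r$ is a homology isomorphism, hence an equivalence.
\end{proof}

\subsection{The singularity spectral sequence and the link}\label{section:link}

The filtration $\X_0\subset\X_1\subset\dots$ defines the singularity spectral sequence of Morin maps. The map $t$ sends Mosher's spectral sequence, the one given by the skeleta of $\C P^\infty$ in stable homotopy, into it.

Put $s=r+1$. The bundle $sV-L$ is orientable exactly when $s$ is odd. So the bottom group $\pi_{2s-1}(\RR^s_s)$ is $\Z$ for $s$ odd and $\Z_2$ for $s$ even. Its generator $\iota_s$ is the image under $t$ of the generator of $\ps_{2s}(\C P^s_s)$. The \emph{degree} of an element of $\pi_{2s-1}(\X_r)$, or of $\pi_{2s-1}(\RR_c^s)=\pi_{2s-1}(\RR_c^\infty)$, is its image in this group. The degree of $t_*y$ is the degree of $y\in\ps_{2s}(\C P^s_c)$ on the top cell, taken modulo $2$ if $s$ is even.

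An element $z\in\pi_{2s-1}(\RR^s_c)$ is represented by a closed $2(s-c)$-manifold $Y$ with a map to $\PP^{s-c}$ and a stable isomorphism
\begin{equation}\label{eq:structure}
TY\oplus cV\cong L\oplus\varepsilon^{2s-1}.
\end{equation}
If $\tilde Y$ is the double cover defined by $L$, then
$$
2\deg z=\langle x^{s-c},[\tilde Y]\rangle\quad(s\text{ odd}),\qquad \deg z=\langle w_2(V)^{s-c},[Y]\rangle\quad(s\text{ even}).
$$

The jet map of a generic $A_r$-map $M^{2r}\to\R^{2r+1}$ meets the stratum $K_r\setminus K_{r-1}$ transversally, exactly at the $A_r$-points. So the degree of its class is the algebraic number of $A_r$-points, taken modulo $2$ if $r$ is odd. For the same reason Morin's normal form $(D^{2r},S^{2r-1})\to(D^{2r+1},S^{2r})$ of an isolated $A_r$-point represents $\pm\iota_s\in\pi_{2r+1}(\X_r,\X_{r-1})$. The class of its boundary map, the \emph{link}, is therefore
$$
\lambda_r=\pm\partial\iota_s\in\pi_{2r}(\X_{r-1})=\Mor_{r-1}(2r-1).
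$$
The exact sequences of the filtration now give the following.
\begin{enumerate}[(i)]
\item For $1\le j\le r$, the class $\lambda_r$ comes from $\Mor_{r-j}(2r-1)$ if and only if $\pi_{2s-1}(\RR^s_{s-j+1})$ has an element of degree $1$.
\item The order of $\lambda_r$ is the index of $\deg\pi_{2s-1}(\X_r)$ in $\pi_{2s-1}(\RR^s_s)$.
\end{enumerate}

\section{The first non-zero differential}

Let $M_j$ be the Atiyah--Todd number. We have $M_1=1$, $M_2=2$, $M_3=24$, and $M_j$ divides $M_{j+1}$. By \cite{AT} and \cite{AW}, for $j\le s$ the following are equivalent:
\begin{itemize}
\item $M_j$ divides $s+1$;
\item the coefficients of $1,u,\dots,u^{j-1}$ in $(u/\log(1+u))^{s+1}$ are integers;
\item $\ps_{2s}(\C P^s_{s-j+1})$ has an element of degree $1$.
\end{itemize}

\begin{thm}\label{thm:first}
Let $1\le j\le r$. The link of an isolated $A_r$-point is cobordant, through an $A_{r-1}$-map, to an $A_{r-j}$-map if and only if $M_j$ divides $r+2$.
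\end{thm}

Denote by $\kappa(s,i)$ the coefficient of $x^s$ in $(e^x-1)^i$.

\begin{lemma}\label{lemma:KR}
Let $s$ be odd, $z\in\pi_{2s-1}(\RR^s_c)$ and $c\le i\le s$. Then $2\kappa(s,i)\deg z$ is an integer, and it is even if $s\equiv3 \pmod 4$.
\end{lemma}

\begin{proof}
Represent $z$ by $Y$. The cover $\tilde Y$ has a free involution and an equivariant map to $\C P^{s-c}$. Let $\Z_2$ act on $\C$ by conjugation, so that $\C=\R\oplus L$. By \eqref{eq:structure}, for a suitable large $l$ the manifold $\tilde Y$ embeds equivariantly in $\R^{2s-2}\oplus\C^{l+1}$ with normal bundle $cH\oplus\C^l$. Collapsing gives an equivariant map
$$
g:(\R^{2s-2}\oplus\C^{l+1})^+\longrightarrow(\C P^{s-c})^{cH\oplus\C^l}.
$$
If we forget the involutions, this is a map $S^{2s+2l}\to\Sigma^{2l}\C P^s_c$ of degree $\pm2\deg z$ on the top cell.

The bundle $cH\oplus\C^l$ is Real in the sense of Atiyah \cite{Atiyah}, so it has a Thom class in $KR$-theory. Multiplying it by $(H-1)^{i-c}$ we get a class $\zeta$ whose Chern character is the suspension of $(e^x-1)^i$. The complex $K$-class underlying $g^*\zeta$ is thus $\pm2\kappa(s,i)\deg z$ times a generator.

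By the Thom isomorphism, the reduced $KR$-group of the source of $g$ is $\widetilde{KO}(S^{2s-2})$, and forgetting the Real structure corresponds to complexification. If $2s-2\equiv4\pmod8$, the image of complexification has index $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
We use (i). If $M_j$ divides $s+1=r+2$, apply $t$ to an element of degree $1$ in $\ps_{2s}(\C P^s_{s-j+1})$. Conversely, suppose that $\pi_{2s-1}(\RR^s_{s-j+1})$ has an element of degree $1$.

\emph{Let $s$ be even.} We must show that $j=1$. Otherwise we get an element of degree $1$ in $\pi_{2s-1}(\RR^s_{s-1})$. The bundle $(s-1)V-L$ has $w_1=0$ and $w_2=w_2(V)+\delta w_1(V)^2$ for some $\delta\in\Z_2$. So its Thom class $U$ satisfies
$$
Uw_2(V)=Sq^2U+\delta\,Sq^1\bigl(Uw_1(V)\bigr).
$$
Hence $Uw_2(V)$ vanishes on spherical classes and the degree is $0$, a contradiction.

\emph{Let $s\equiv1\pmod4$.} Since $M_2$ divides $s+1$, it suffices to show that $j\le2$. We have $\kappa(s,s-2)=(s-2)(3s-5)/24$ and $3s-5\equiv2\pmod4$. So $2\kappa(s,s-2)$ is not an integer, and Lemma \ref{lemma:KR} excludes $j\ge3$.

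\emph{Let $s\equiv3\pmod4$.} By Lemma \ref{lemma:KR}, $\kappa(s,i)$ is an integer for $s-j<i\le s$. Substituting $u=e^x-1$ in the residue of $(e^x-1)^ix^{-s-1}dx$, we see that $\kappa(s,i)$ is the coefficient of $u^{s-i}$ in $(1+u)^{-1}(u/\log(1+u))^{s+1}$. Multiplying by $1+u$ shows that the first $j$ coefficients of $(u/\log(1+u))^{s+1}$ are integers. So $M_j$ divides $s+1$.
\end{proof}

\section{Periodicity}

In this section everything is localized at $2$. The product of $\C P^\infty$ makes $\ps_*(\C P^\infty)$ a ring without unit. Let $\beta\in\ps_2(\C P^\infty)$ be the bottom cell. The homology ring of $\C P^\infty$ is a divided power algebra, so $\beta^s$ has degree $s!$. Consequently the map $\chi:\Sigma^\infty\C P^\infty\to KU$ that represents $H-1$ sends $\beta^s$ to a generator of $\pi_{2s}(KU)$.

The next lemma lies in the range of the calculations of \cite{Mosher}. We include a proof, using the stable stems up to dimension $10$ in the notation of \cite{TodaBook}.

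\begin{lemma}\label{lemma:low}
The group $\ps_{12}(\C P^\infty)$ is generated by $\beta^6$, and $4\beta^2\cdot\ps(7)=0$.
\end{lemma}

\begin{proof}
In Mosher's spectral sequence write $\alpha[i]$ for the element $\alpha$ placed on the $2i$-cell. Then $d^1\alpha[i]$ is $\eta\alpha[i-1]$ for $i$ even and $0$ for $i$ odd.

The finite groups of total degree $12$ are generated by $\eta\mu[1]$, $\ps(8)[2]$, $\nu^2[3]$ and $\eta^2[5]$. The first and the last are $d^1$-boundaries. On $\ps(8)[2]$ the differential $d^1$ is injective, because $\eta:\ps(8)\to\ps(9)$ is. Since $Sq^4x^3=x^5$, the class $d^2(1[5])$ is an odd multiple of $\nu[3]$, and so $d^2\nu[5]=\nu^2[3]$. Hence $\ps_{12}(\C P^\infty)$ is free of rank $1$. It is generated by $\beta^6$ because $\chi_*\beta^6$ is a generator.

It follows that the attaching map $\omega\in\ps_{11}(\C P^5)$ of the $12$-cell has order $16$, the $2$-part of $6!$. Consider its image in
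$$
\ps_{11}(\C P^5_4)=\ps_{11}(S^8\vee S^{10})=\Z_8\oplus\Z_2.
$$
The first component is even, since $Sq^4x^4=0$. So $4\omega$, which has order $4$, comes from $\ps_{11}(\C P^3)$.

The group $\ps_{11}(\C P^3)$ has order at most $16$: its three cells contribute at most $\ps(9)/\eta\ps(8)=\Z_2$, $\ker(\eta:\ps(7)\to\ps(8))=\Z_8$ and $\ps(5)=0$. Since $4\omega$ dies in $\C P^\infty$, the image of $\ps_{11}(\C P^3)$ in $\ps_{11}(\C P^\infty)$ has order at most $4$. This image contains $\beta^2\cdot\ps(7)$, because $\beta^2$ comes from $\C P^2$.
\end{proof}

\begin{prop}\label{prop:period}
Let $f:\Sigma^\infty\C P^\infty\to\mathbf E$ be a map of spectra, let $s\ge2$, and let $l$ be a multiple of $4$. If $lf_*\beta^s$ is divisible by $16$, then so is $lf_*\beta^{s+4}$.
\end{prop}

\begin{proof}
Let $C$ be the Moore spectrum $S^0\cup_{16}e^1$. There is a map $A:\Sigma^8C\to C$ that induces an isomorphism in $K$-theory (\cite[\S12]{Adams}, \cite{CK1}). It acts naturally on homotopy groups with $\Z_{16}$ coefficients. We denote reduction modulo $16$ by a bar.

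The Bockstein of $A\overline{\beta^2}$ lies in $\beta^2\cdot\ps(7)$. By Lemma \ref{lemma:low}, the class $4A\overline{\beta^2}$ is therefore the reduction of an integral class, and so it is a multiple of $\overline{\beta^6}$. Its image under $\chi$ is $4$ times a generator of $\pi_{12}(KU\wedge C)=\Z_{16}$. Hence $4A\overline{\beta^2}=4v\overline{\beta^6}$ with $v$ odd.

Multiplication by $\beta^{s-2}$ is induced by a map of spectra, so it commutes with $A$. Applying it and then $f$, we get
$$
A\bigl(\overline{lf_*\beta^s}\bigr)=v\cdot\overline{lf_*\beta^{s+4}}.
$$
The left-hand side vanishes by assumption.
\end{proof}

\section{The exact order of the link}

\begin{thm}\label{thm:order}
For every $r\ge1$ the order of $\lambda_r$ in $\Mor_{r-1}(2r-1)$ is
$$
o_r=\begin{cases}
2&\text{if $r$ is odd,}\\
(r+1)!/2&\text{if } r\equiv2\pmod 4,\\
(r+1)!/4&\text{if } r\equiv0\pmod 4.
\end{cases}
$$
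\end{thm}

Periodicity will reduce the upper bound for even $r$ to $r=2$ and $r=4$. We first treat the second of these cases.

\subsection{An intersection of two quadrics}

\begin{lemma}\label{lemma:quadrics}
The element $4t_*\beta^5\in\pi_9(\RR_2^\infty)$ is divisible by $16$.
\end{lemma}

\begin{proof}
Consider the smooth varieties
$$
\tilde Z=\Bigl\{\sum_{i=0}^5z_i^2=0\Bigr\}\subset\C P^5,\qquad \tilde Y=\tilde Z\cap\Bigl\{\sum_{i=0}^5 i\cdot z_i^2=0\Bigr\}.
$$
They have no real points. So their quotients $Z^8$ and $Y^6$ by conjugation are closed manifolds, and they map to $\PP^\infty$. The manifold $Z$ is orientable, and the orientation bundle of $Y$ is $L$.

{\bf Claim:} The virtual bundle $TY+2V-L$ is stably trivial.

Let $V'$ be the plane bundle over $\PP^\infty$ defined by $H^{\otimes2}$. The equivariant isomorphism $T\tilde Y\oplus\C\oplus2H^{\otimes2}\cong6H$ shows that $TY+2V-L$ is stably the pullback of
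$$
\xi=2(4V-V'-L).
$$
Since $4V-V'-L$ is orientable, $\xi$ has a spin structure over $\PP^\infty$. Let $\rho\in H^4(\PP^\infty;\Z)$ be its characteristic class $p_1/2$. The only non-zero homotopy group of $BSpin$ below dimension $8$ is $\pi_4$, so it is enough to show that $\rho|_Y=0$.

On the double cover $\C P^\infty$ we have $p_1(\xi)=8x^2-2(2x)^2=0$. Hence $\rho$ pulls back to $0$, and the transfer gives $2\rho=0$. Let $\Z^L$ denote the integers twisted by $L$. The group $H^2(\PP^\infty;\Z^L)$ injects into $H^2(\C P^\infty;\Z)$, because $H^2(\R P^\infty;\Z^L)=0$. So the twisted Euler classes satisfy $e(V')=2e(V)$.

The manifold $Y$ is the zero set of a transverse section of $V'$ over $Z$. Therefore the image of $\rho\cap[Y]$ in $H_2(\PP^\infty;\Z^L)$ equals the image of $(2\rho\cup e(V))\cap[Z]=0$. By the Lefschetz hyperplane theorem $\tilde Y\to\C P^\infty$ is $3$-connected. So is $Y\to\PP^\infty$, and hence $H_2(Y;\Z^L)\to H_2(\PP^\infty;\Z^L)$ is an isomorphism. Thus $\rho\cap[Y]=0$, and the Claim follows by Poincar\'e duality.

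By the Claim, $Y$ has a structure \eqref{eq:structure} with $c=2$ and $s=5$. It defines an element $z\in\pi_9(\RR_2^\infty)$. With the induced structure $\tilde Y$ defines an element $\tilde z\in\ps_{10}(\C P^\infty_2)$. We choose the sign so that the degree of $\tilde z$ is $\langle x^3,[\tilde Y]\rangle=4$.

Next we compare $t_*\tilde z$ with $2z$. On the normal Thom spectrum of $Y$, the transfer of $\tilde Y\to Y$ followed by the projection is multiplication by the stable cohomotopy class $\theta\in\pi^0_{\bf s}(Y_+)$ that is the transfer of $1$. Since $\dim Y=6$, the class $\theta-2$ is pulled back from a reduced stable cohomotopy class of $\R P^6$. The identity map of $\R P^6$ has stable order $8$ \cite[Corollary 3 to Theorem 4.3]{TodaOrder}. Hence $8(\theta-2)=0$, and
$$
8t_*\tilde z=16z.
$$

The element $\beta^5-30\tilde z\in\ps_{10}(\C P_2^\infty)$ has degree $0$. The subgroup of elements of degree $0$ is built from subquotients of $\ps(6)=\Z_2$, $\ps(4)=0$ and $\ps(2)=\Z_2$, so it is annihilated by $4$. Therefore $4t_*\beta^5=120\,t_*\tilde z=16\cdot15z$.
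\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}

Let $r$ be odd. By (ii) the order of $\lambda_r$ is at most $2$. For $r\ge3$ the class $\lambda_r$ is non-zero by Theorem \ref{thm:first} with $j=2$. The class $\lambda_1$ is that of the figure eight curve, which generates $\Mor_0(1)=\ps(1)$.

Let $r$ be even, so that $s=r+1\ge3$ is odd. We compute the index in (ii) at each prime.

At an odd prime $\X_r=\RR_1^s$. Lemma \ref{lemma:KR} with $c=i=1$ shows that every degree is divisible by $s!$ at this prime. The element $t_*\beta^s$ has degree $s!$.

Now localize at $2$. The boundary map
$$
\pi_{2s-1}(\X_1/\X_0)=\ps_{2s-3}(\R P^\infty)\longrightarrow\pi_{2s-2}(\X_0)=\ps(2s-3)
$$
is the Kahn--Priddy homomorphism \cite[Lemma 3]{Codim1}, and so it is onto \cite{KP}. Hence any element of $\pi_{2s-1}(\X_r/\X_0)$ lifts to $\X_r$ after we subtract a suitable element coming from $\X_1/\X_0$. Since $r\ge2$, this subtraction does not change the degree. It remains to find the possible degrees in $\pi_{2s-1}(\X_r/\X_0)=\pi_{2s-1}(\RR_2^\infty)$.

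We have $\kappa(s,2)=(2^s-2)/s!$, and $2^s-2$ is twice an odd number. By Lemma \ref{lemma:KR} every degree is divisible by $s!/4$, and by $s!/2$ if $s\equiv3\pmod4$.

To attain these bounds we apply Proposition \ref{prop:period} to the composition
$$
\Sigma^\infty\C P^\infty\longrightarrow\Sigma^\infty\C P_2^\infty\overset{t}{\longrightarrow}\Sigma\RR_2^\infty.
$$
Together with Lemma \ref{lemma:quadrics} it shows that for every $s\equiv1\pmod4$, $s\ge5$, there is an element $z$ with $16z=4t_*\beta^s$. Its degree is $s!/4$.

The space $\C P^3_2$ is stably $S^4\vee S^6$. So in $\ps_6(\C P_2^\infty)=\Z_2\oplus\Z$ the element $8\beta^3$ is $48$ times a generator of $\Z$, and it is divisible by $16$. Hence for every $s\equiv3\pmod4$ there is an element $z$ with $16z=8t_*\beta^s$. Its degree is $s!/2$. \qed

\section{Geometric corollaries}

\subsection{The clutching classes}

Let $r\geq1$, and let $j$ be the largest number such that $M_j$ divides $r+2$. Then $d^j$ is the first differential of Mosher's spectral sequence that does not vanish on the generator of $\ps_{2r+2}(\C P^{r+1}_{r+1})$. By Theorem \ref{thm:first} (or by Theorem \ref{thm:order} if $j=r$), the differential $d^j\iota_{r+1}$ is non-zero for general Morin maps too. By naturality it is the image under $t$ of Mosher's differential. So the first non-trivial clutching class, described in \cite{II} in terms of the image of $J$, never vanishes when the prim structure is dropped.

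\subsection{The number of the most complicated singular points}

Let $f:M^{2r}\to\R^{2r+1}$ be a generic Morin map of a closed oriented manifold, where $r\geq1$. For dimension reasons it is an $A_r$-map. Theorem \ref{thm:order} and (ii) give the following.
\begin{enumerate}[a)]
\item If $r$ is odd, then $f$ has an even number of $A_r$-points.
\item If $r$ is even, then the algebraic number of $A_r$-points of $f$ is divisible by $o_r$, and every multiple of $o_r$ occurs for some $M$ and $f$.
\end{enumerate}
The least positive values are as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$r$ & 2 & 4 & 6 & 8\\ \hline
prim maps & 6 & 120 & 5040 & 362880\\
Morin maps & 3 & 30 & 2520 & 90720
\end{tabular}
\end{center}

Rationally $K_r$ has the cohomology of $\PP^r$. For $r=2m$ the $A_r$-stratum is dual there to $e(V)^{2m}=p_1(\nu)^m$, so the algebraic number of $A_r$-points is $\pm p_1^m[M]$. Thus the Pontryagin numbers $p_1^m[M]$ of the closed oriented $4m$-manifolds that admit a Morin map into $\R^{4m+1}$ are exactly the multiples of $(2m+1)!/2$ for $m$ odd, and of $(2m+1)!/4$ for $m\geq2$ even. For $m=1$ every generic map is a Morin map, and we recover the classical divisibility of $p_1[M^4]$ by $3$.

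\begin{thebibliography}{99}

\bibitem{Adams} J. F. Adams, \emph{On the groups $J(X)$ IV}, Topology 5 (1966), 21--71.

\bibitem{AW} J. F. Adams, G. Walker, \emph{On complex Stiefel manifolds}, Proc. Cambridge Philos. Soc. 61 (1965), 81--103.

\bibitem{AndoFold} Y. Ando, \emph{Invariants of fold-maps via stable homotopy groups}, Publ. Res. Inst. Math. Sci. 38 (2002), 397--450.

\bibitem{Ando} Y. Ando, \emph{Cobordisms of maps with singularities of given class}, Algebr. Geom. Topol. 8 (2008), 1989--2029.

\bibitem{Atiyah} M. F. Atiyah, \emph{$K$-theory and reality}, Quart. J. Math. 17 (1966), 367--386.

\bibitem{AT} M. F. Atiyah, J. A. Todd, \emph{On complex Stiefel manifolds}, Proc. Cambridge Philos. Soc. 56 (1960), 342--353.

\bibitem{CK1} M. C. Crabb, K. Knapp, \emph{Adams periodicity in stable homotopy}, Topology 24 (1985), 475--486.

\bibitem{CK2} M. C. Crabb, K. Knapp, \emph{The Hurewicz map on stunted complex projective spaces}, Amer. J. Math. 110 (1988), 783--809.

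\bibitem{Csepai} A. Cs\'epai, \emph{Computations on cobordism groups of projected immersions}, arXiv:2310.19465.

\bibitem{CST} A. Cs\'epai, A. Sz\H ucs, T. Terpai, \emph{On coincidences of Morin and first order Thom--Boardman singular loci}, J. Singul. 27 (2024), 149--166.

\bibitem{KP} D. S. Kahn, S. B. Priddy, \emph{Applications of the transfer to stable homotopy theory}, Bull. Amer. Math. Soc. 78 (1972), 981--987.

\bibitem{Mosher} R. E. Mosher, \emph{Some stable homotopy of complex projective space}, Topology 7 (1968), 179--193.

\bibitem{Sadykov} R. Sadykov, \emph{Bordism groups of solutions to differential relations}, Algebr. Geom. Topol. 9 (2009), 2311--2347.

\bibitem{GT} A. Sz\H ucs, \emph{Cobordism of singular maps}, Geom. Topol. 12 (2008), 2379--2452.

\bibitem{Codim1} A. Sz\H ucs, \emph{On the cobordism groups of cooriented, codimension one Morin maps}, arXiv:1108.2168.

\bibitem{II} A. Sz\H ucs, T. Terpai, \emph{Singularities and stable homotopy groups of spheres II}, arXiv preprint, 2015.

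\bibitem{ST} A. Sz\H ucs, T. Terpai, \emph{Classifying spaces for projections of immersions with controlled singularities}, arXiv:1902.06786.

\bibitem{TodaBook} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton University Press, 1962.

\bibitem{TodaOrder} H. Toda, \emph{Order of the identity class of a suspension space}, Ann. of Math. 78 (1963), 300--325.

\end{thebibliography}

\end{document}
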